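\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathbf g}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sst}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\kpar}[1]{K_{\mathrm{par}}(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A short proof of the globalization theorem]{A short proof of the globalization theorem for the Alvares-Alves-Redondo cohomology}
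\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\af$ be a unital partial action of a group $G$ on a product of blocks $\A$, and let $(\B,\bt)$ be its enveloping action. M.~Dokuchaev, M.~Khrypchenko and J.~J.~Sim\'on proved that every Alvares-Alves-Redondo cocycle with values in $\A$ has a globalization, unique up to a coboundary, and that $H^n_{par}(G,\A)\cong H^n(G,\M(\B))$, where $\M(\B)$ is the multiplier algebra of $\B$. We give a short self-contained proof of this theorem in its full generality. The restriction map is surjective on cochains, and in homogeneous coordinates its kernel is seen to be a product of split exact complexes.
\end{abstract}

\maketitle

\section*{Introduction}

A unital partial action of a group $G$ on an algebra $\A$ is the restriction of a global action on a larger algebra $\B$, called its enveloping action \cite{DE}. One may then ask whether the cocycles attached to the partial action are restrictions of global cocycles. When $\A$ is a direct product of indecomposable rings (blocks), a positive answer was given in \cite{DES} for the twistings of twisted partial actions, and in \cite{DKS1} for the multiplicative partial $n$-cocycles of \cite{DK}.

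An additive theory $H^n_{par}(G,-)$, whose coefficients are modules over the partial group algebra $\kpar G$, is due to E.~R.~Alvares, M.~M.~Alves and M.~J.~Redondo \cite{AAR}. Its globalization problem was solved for products of blocks by M.~Dokuchaev, M.~Khrypchenko and J.~J.~Sim\'on \cite{DKS2}. They showed that each partial cocycle is globalizable, that cohomologous partial cocycles have cohomologous globalizations, and hence that $H^n_{par}(G,\A)\cong H^n(G,\M(\B))$. Their proof reduces globalizability to an extendibility property and passes to a transitive partial action. With the help of a transversal of the stabilizer of a block, a long chain of cocycle identities then replaces the given cocycle by one which can be extended. Uniqueness and degree $0$ are treated by separate arguments.

Partial and classical cohomology have since been compared by homological methods. Over a field, M.~M.~Alves, M.~Dokuchaev and D.~H.~Kochloukova \cite[Theorem~A]{ADK} used a form of Shapiro's lemma to express $H^n_{par}(G,V)$ as the cohomology of a subgroup, for a class of modules $V$ containing the finite-dimensional indecomposable ones. For general coefficients E.~Jerez \cite{J} obtained a spectral sequence from classical to partial cohomology, which collapses if $G$ is countable. The theorem of \cite{DKS2} has no finiteness or countability hypothesis, and we know of no earlier proof of it in this generality other than the original one.

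In this note we prove that theorem without constructing any cocycle. We look instead at the \emph{kernel} of the restriction map $\rho$ from global to partial cochains. Since $\rho$ is surjective for a trivial reason, all parts of the theorem follow once $\ker\rho$ is exact. A homogeneous cochain belongs to $\ker\rho$ precisely when its component in each block $\A_\lb$ vanishes on the tuples with entries in $S=\{g\in G\mid \A_\lb\sst\cD_g\}$. So $\ker\rho$ is made of equivariant cochains of the simplex on $G$ relative to its face $S$. Both simplices are contractible and the stabilizer of $\A_\lb$ permutes the tuples freely, whence the exactness.

The tools involved are classical: the homogeneous standard complex and the adjunction behind Shapiro's lemma (see \cite[Chapters~I and~III]{Brown}). The argument can also be read as a case of the familiar invariance of cohomology under equivalence of groupoids, applied to the groupoid \cite{Abadie} of the partial action on the set of blocks, although no groupoids are needed below.

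Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:AAR} we show that the partial cochain complex of \cite{DKS2} computes the cohomology of \cite{AAR}. The resolution used there is that of \cite{DKS2}, rewritten in a homogeneous form which makes its exactness immediate. Section~\ref{sec:glob} contains the description of $\M(\B)$ as a product of blocks, which is due to \cite{DKS1} and is reproved in Lemma~\ref{lem:blocks}, then the exactness of $\ker\rho$ (Proposition~\ref{prop:kernel}), and finally the globalization theorem (Theorem~\ref{thm:main}). No result of \cite{ADK,DKS1,DKS2,J} is assumed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an arbitrary group, and algebras are associative algebras over a commutative unital ring $K$.

A \emph{partial action} $\af$ of $G$ on a unital algebra $\A$ consists of isomorphisms $\af_g:\cD_{g^{-1}}\to\cD_g$ between ideals of $\A$, such that $\af_1=\id_\A$ and $\af_{gh}$ extends $\af_g\circ\af_h$. It is \emph{unital} if $\cD_g=1_g\A$ for central idempotents $1_g$. By \cite[Theorem~4.5]{DE} a unital $\af$ has an \emph{enveloping action}. This is an action $\bt$ of $G$ by automorphisms of a possibly non-unital algebra $\B$, containing $\A$ as an ideal, such that
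\[
\B=\sum_{g\in G}\bt_g(\A),\qquad \cD_g=\A\cap\bt_g(\A),\qquad \af_g=\bt_g|_{\cD_{g^{-1}}}.
\]
Put $f_g=\bt_g(1_\A)$. The identity element $q$ of a unital ideal of $\B$ is central, since $qb=qbq=bq$. Thus the $f_g$ are central idempotents, and
\[
\bt_g(\A)=f_g\B,\qquad \bt_x(f_g)=f_{xg},\qquad 1_g=f_1f_g.
\]

A \emph{multiplier} $m$ of $\B$ is a pair of linear maps $b\mapsto bm$ and $b\mapsto mb$ of $\B$ into itself satisfying $(ab)m=a(bm)$, $m(ab)=(ma)b$ and $(am)b=a(mb)$. The multipliers form a unital algebra $\M(\B)$, and the multiplications by elements of $\B$ form an ideal in it. We identify this ideal with $\B$. This is legitimate: each $b\in\B$ lies in a finite sum $\sum_i f_{g_i}\B$ and so is killed by the operator $\prod_i(\id-f_{g_i})$, whence $\B b=0$ implies $b=0$. A central idempotent $q$ of $\B$ remains central in $\M(\B)$, because $qm=(qm)q=q(mq)=mq$. Conjugation of multipliers by $\bt_g$ extends $\bt$ to an action by automorphisms of $\M(\B)$, which we also denote by $\bt$.

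The \emph{partial group algebra} $R=\kpar G$ is the unital algebra with generators $[g]$, $g\in G$, and relations
\[
[1]=1,\qquad [g^{-1}][g][h]=[g^{-1}][gh],\qquad [g][h][h^{-1}]=[gh][h^{-1}].
\]
The elements $e_g=[g][g^{-1}]$ are pairwise commuting idempotents, and
\begin{equation}\label{eq:rules}
e_1=1,\qquad [g][h]=e_g[gh],\qquad [g]e_h=e_{gh}[g]
\end{equation}
(see \cite{DE,Exel}). Let $B$ be the subalgebra generated by the $e_g$. Then $R=\sum_{g\in G}B[g]$ by \eqref{eq:rules}. The rule $[g]\cdot b=[g]b[g^{-1}]$ makes $B$ a left $R$-module, on which $B\sst R$ acts by multiplication. The cohomology of \cite{AAR} with values in a left $R$-module $V$ is
\[
H^n_{par}(G,V)=\Ext^n_R(B,V).
\]
A unital partial action turns $\A$ into an $R$-module by $[g]\cdot a=\af_g(1_{g^{-1}}a)$. In terms of the enveloping action,
\begin{equation}\label{eq:module}
[g]\cdot a=f_1\bt_g(a),\qquad e_g\cdot a=f_ga\qquad(a\in\A).
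\end{equation}

Finally, we recall the standard complex. For $1\in S\sst G$ and $n\ge-1$ let $F_n(S)$ be the free abelian group on the tuples $\g=(g_0,\dots,g_n)\in S^{n+1}$. In particular, $F_{-1}(S)=\Z$ is generated by the empty tuple. The differential of $F(S)$ is $\partial=\sum_{i=0}^n(-1)^id_i$, where $d_i$ omits $g_i$. The map $\sigma(\g)=(1,g_0,\dots,g_n)$ satisfies $d_0\sigma=\id$ and $d_{i+1}\sigma=\sigma d_i$, so that
\begin{equation}\label{eq:cone}
\partial\sigma+\sigma\partial=\id.
\end{equation}
For $n\ge0$ the group $G$ acts freely on $G^{n+1}$ by $x\g=(xg_0,\dots,xg_n)$, and
\[
T_n=\{\g\in G^{n+1}\mid g_0=1\}
\]
is a set of representatives of the orbits. The classical groups $H^n(G,M)$ of a $G$-module $M$ are the cohomology groups of the complex
\[
C^n(G,M)=\Hom_G(F_n(G),M),\qquad \dl u=u\circ\partial\qquad(n\ge0).
\]
A cochain $u\in C^n(G,M)$ is determined by its values on $T_n$, and these can be chosen arbitrarily.

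\section{The Alvares-Alves-Redondo cohomology}\label{sec:AAR}

\subsection{Partial cochains}

For $\g=(g_0,\dots,g_n)$ write $e_\g=e_{g_0}\cdots e_{g_n}$. If $\g\in T_{n+1}$, then $T_n$ contains the tuples $d_i\g$, $i\ge1$, as well as $\g'=g_1^{-1}(d_0\g)$.

\begin{defn}
For an $R$-module $V$ and $n\ge0$, let $C^n_{par}(G,V)$ be the group of functions $w:T_n\to V$ such that $w(\g)\in e_\g\cdot V$ for all $\g$. Set
\begin{equation}\label{eq:delta}
(\dl w)(\g)=[g_1]\cdot w(\g')+\sum_{i=1}^{n+1}(-1)^ie_{g_i}\cdot w(d_i\g),\qquad \g\in T_{n+1}.
\end{equation}
The group of those $w$ with $\dl w=0$ is denoted by $Z^n_{par}(G,V)$.
\end{defn}

\begin{rem}\label{rem:coordinates}
This is the complex of \cite{DKS2}, after the usual identification of $(x_1,\dots,x_n)\in G^n$ with $(1,x_1,x_1x_2,\dots,x_1\cdots x_n)\in T_n$. Indeed, if $\g\in T_{n+1}$ corresponds to $(x_1,\dots,x_{n+1})$, then $\g'$, $d_i\g$ ($1\le i\le n$) and $d_{n+1}\g$ correspond to $(x_2,\dots,x_{n+1})$, $(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})$ and $(x_1,\dots,x_n)$, respectively.
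\end{rem}

\subsection{A homogeneous projective resolution of $B$}

\begin{prop}\label{prop:resolution}
For any $R$-module $V$, the groups $C^n_{par}(G,V)$ with the maps \eqref{eq:delta} form a complex whose $n$-th cohomology group is $H^n_{par}(G,V)$.
\end{prop}

\begin{proof}
The defining relations of $R$ hold for the operators $[x]\cdot(b\otimes\g)=([x]\cdot b)\otimes x\g$, since they hold in each tensor factor. So $B\otimes_\Z F(G)$ is a complex of $R$-modules, with $\partial$ acting on the second factor. Inside it consider
\[
P_n=\bigoplus_{\g\in G^{n+1}}Be_\g\otimes\g\qquad(n\ge-1),
\]
so that $P_{-1}=B$. It is stable under $R$, as $[x]\cdot(e_\g b)=e_{x\g}([x]\cdot b)$ by \eqref{eq:rules}. Moreover, $P$ is stable under $\partial$, as $Be_\g\sst Be_{d_i\g}$, and under $\id\otimes\sigma$, as $e_1=1$. By \eqref{eq:cone}, $P$ is an exact complex of $R$-modules.

Write $\gen\g=e_\g\otimes\g$. Let $\g\in T_n$, $n\ge0$. Since $x\g$ begins with $x$, we have
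\begin{equation}\label{eq:translate}
[x]\cdot\gen\g=e_{x\g}e_x\otimes x\g=\gen{x\g}.
\end{equation}
By \eqref{eq:rules} the elements of $Re_\g$ are the finite sums $\sum_xc_x[x]$ with $c_x\in Be_{x\g}$, and by \eqref{eq:translate} the map $r\mapsto r\cdot\gen\g$ sends such a sum to $\sum_xc_x\otimes x\g$. This map is therefore an isomorphism of $Re_\g$ onto $\bigoplus_{x\in G}Be_{x\g}\otimes x\g$. Hence $P_n\cong\bigoplus_{\g\in T_n}Re_\g$ is projective, and evaluation at the generators $\gen\g$, $\g\in T_n$, identifies $\Hom_R(P_n,V)$ with $C^n_{par}(G,V)$. For $\g\in T_{n+1}$ we have
\[
\partial\gen\g=\sum_{i=0}^{n+1}(-1)^ie_{g_i}\cdot\gen{d_i\g},
\]
and the term with $i=0$ equals $[g_1]\cdot\gen{\g'}$ by \eqref{eq:translate}. So composition with $\partial$ becomes \eqref{eq:delta}.
\end{proof}

\section{Globalization}\label{sec:glob}

Fix a unital partial action $\af$ of $G$ on $\A$ and an enveloping action $(\B,\bt)$. For $\g=(g_0,\dots,g_n)$ write $f_\g=f_{g_0}\cdots f_{g_n}$, so that $\bt_x(f_\g)=f_{x\g}$.

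\subsection{The restriction map}

If $\g\in T_n$, then $f_1=1_\A$ is a factor of $f_\g$, and \eqref{eq:module} gives $e_\g\cdot\A=f_\g\A=f_\g\M(\B)$.

\begin{defn}
The \emph{restriction map} $\rho:C^n(G,\M(\B))\to C^n_{par}(G,\A)$ is
\[
(\rho u)(\g)=f_\g u(\g),\qquad\g\in T_n.
\]
A \emph{globalization} of $w\in Z^n_{par}(G,\A)$ is a cocycle $u\in C^n(G,\M(\B))$ with $\rho u=w$.
\end{defn}

In the coordinates of Remark~\ref{rem:coordinates} one has $f_\g=1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}$ (and $f_\g=1_\A$ if $n=0$), so these are the notions used in \cite{DKS2}.

\begin{lem}\label{lem:rho}
The map $\rho$ is a surjective morphism of complexes.
\end{lem}

\begin{proof}
Any $w\in C^n_{par}(G,\A)$ equals $\rho u$, where $u$ is the global cochain with the same values on $T_n$. For arbitrary $u\in C^n(G,\M(\B))$, $\g\in T_{n+1}$ and $i\ge1$, we get from \eqref{eq:module}
\[
[g_1]\cdot(\rho u)(\g')=f_1\bt_{g_1}(f_{\g'}u(\g'))=f_\g u(d_0\g),\qquad e_{g_i}\cdot(\rho u)(d_i\g)=f_\g u(d_i\g).
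\]
Substituting in \eqref{eq:delta}, we obtain $\dl\rho u=\rho\dl u$.
\end{proof}

\subsection{The blocks of $\M(\B)$}

For the rest of the paper $\A=\prod_{\lb\in\Lb}\A_\lb$, where each $\A_\lb$ is a unital ring whose only central idempotents are $0$ and its identity element $p_\lb\ne0$. Put
\[
X_g=\{\bt_g(p_\lb)\mid\lb\in\Lb\},\qquad X=\bigcup_{g\in G}X_g.
\]
As $\A$ is a unital ideal of $\B$, each $\A_\lb$ is an ideal of $\B$. So every $p\in X$ is a central idempotent of $\B$, and the ring $p\B$ is indecomposable. Consequently,
\begin{equation}\label{eq:dichotomy}
pq\in\{0,p\}\quad\text{for all $p\in X$ and all central idempotents $q\in\B$.}
\end{equation}
In particular, distinct $p,q\in X$ are orthogonal, since $pq\ne0$ forces $p=pq=q$.

\begin{lem}\label{lem:blocks}
The homomorphism $\pi:\M(\B)\to\prod_{p\in X}p\B$, $\pi(m)=(pm)_{p\in X}$, is bijective.
\end{lem}

\begin{proof}
The ideal $f_g\B=\bt_g(\A)$ is the direct product of the $p\B$ with $p\in X_g$. If $q\in X\setminus X_g$, then all components of $qf_g$ in this product vanish, so $qf_g=0$. Thus $\pi$ maps $f_g\B$ bijectively onto the ideal of all families supported on $X_g$.

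If $\pi(m)=0$, then $\pi(f_gm)=0$, and hence $mf_g=f_gm=0$, for all $g$. Since $\B=\sum_gf_g\B$, this gives $m=0$.

Furthermore, $\pi(\B)=\sum_g\pi(f_g\B)$ is an ideal of $\prod_{p\in X}p\B$. So any $z=(z_p)_{p\in X}$ in this product defines a multiplier $m$ of $\B$ by $\pi(bm)=\pi(b)z$ and $\pi(mb)=z\pi(b)$. Taking $b=p$ and comparing the $p$-components, we find $pm=z_p$. Hence $\pi(m)=z$.
\end{proof}

The group $G$ permutes $X$, and each orbit meets $X_1$. Choose a set $Y\sst X_1$ of representatives of the orbits. For $p\in Y$ let $H_p=\{h\in G\mid\bt_h(p)=p\}$, so that $p\B$ is an $H_p$-module. The next lemma is the usual adjunction for coinduced modules.

\begin{lem}\label{lem:adjunction}
For any $G$-module $L$ there is an isomorphism, natural in $L$,
\[
\Hom_G(L,\M(\B))\to\prod_{p\in Y}\Hom_{H_p}(L,p\B),\qquad u\mapsto(u_p)_{p\in Y},\quad u_p(l)=pu(l).
\]
\end{lem}

\begin{proof}
A $G$-homomorphism $u$ satisfies
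\begin{equation}\label{eq:components}
\bt_g(p)\,u(l)=\bt_g(u_p(g^{-1}l))\qquad(g\in G,\ p\in Y,\ l\in L),
\end{equation}
so it is determined by the $u_p$, in view of Lemma~\ref{lem:blocks}. Conversely, let $H_p$-homomorphisms $u_p$ be given. The right-hand side of \eqref{eq:components} depends on $g$ only through $gH_p$, so by Lemma~\ref{lem:blocks} this formula defines an additive map $u:L\to\M(\B)$. It is equivariant, because $u(xl)$ and $\bt_x(u(l))$ have the same component $\bt_{xg}(u_p(g^{-1}l))$ at each $\bt_{xg}(p)$.
\end{proof}

\subsection{The kernel of $\rho$}

\begin{prop}\label{prop:kernel}
The complex $\ker\rho$ has zero cohomology in every degree $n\ge0$.
\end{prop}

\begin{proof}
For $p\in Y$ put $S_p=\{g\in G\mid pf_g=p\}$. Then $1\in S_p$, as $p\in\A$, and $H_pS_p=S_p$, as $\bt_h(pf_g)=pf_{hg}$ for $h\in H_p$.

Let $u\in C^n(G,\M(\B))$. The formula $v(\g)=f_\g u(\g)$, $\g\in G^{n+1}$, defines an element $v$ of $C^n(G,\M(\B))$ which agrees with $\rho u$ on $T_n$. So $\rho u=0$ if and only if $v=0$, that is, $v_p=0$ for all $p\in Y$. By \eqref{eq:dichotomy}, $v_p(\g)$ equals $u_p(\g)$ for $\g\in S_p^{n+1}$ and is zero otherwise. Hence $\rho u=0$ if and only if each $u_p$ vanishes on $F_n(S_p)$, and Lemma~\ref{lem:adjunction} yields an isomorphism of complexes
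\begin{equation}\label{eq:kernel}
\ker\rho\cong\prod_{p\in Y}\Hom_{H_p}\bigl(F(G)/F(S_p),\,p\B\bigr).
\end{equation}

Fix $p\in Y$ and let $Q=F(G)/F(S_p)$. This complex is exact by \eqref{eq:cone}, because $\sigma$ preserves $F(S_p)$. We have $Q_{-1}=0$, and for $n\ge0$ the $\Z H_p$-module $Q_n$ is free, because $H_p$ acts freely on its $\Z$-basis $G^{n+1}\setminus S_p^{n+1}$. Let $Z_n$ be the kernel of $\partial$ on $Q_n$. Starting from $Z_{-1}=0$, we see by induction that each exact sequence $0\to Z_n\to Q_n\to Z_{n-1}\to0$ splits and $Z_n$ is projective. Thus $Q$ is split exact over $\Z H_p$, and so $\Hom_{H_p}(Q,p\B)$ is exact. Therefore the product \eqref{eq:kernel} is exact.
\end{proof}

\subsection{Existence and uniqueness of globalizations}

\begin{thrm}\label{thm:main}
Let $\af$ be a unital partial action of a group $G$ on an algebra $\A$ which is a direct product of indecomposable unital rings, and let $(\B,\bt)$ be an enveloping action of $\af$. Then the following hold for all $n\ge0$.
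\begin{enumerate}
\item\label{it:iso} Restriction induces an isomorphism $H^n(G,\M(\B))\cong H^n_{par}(G,\A)$.
\item\label{it:exists} Every $w\in Z^n_{par}(G,\A)$ has a globalization.
\item\label{it:unique} If $u_1,u_2$ are globalizations of cohomologous $w_1,w_2\in Z^n_{par}(G,\A)$, then $u_1$ and $u_2$ are cohomologous. In particular, a globalization is unique up to a coboundary, and it is unique if $n=0$.
\end{enumerate}
\end{thrm}

\begin{proof}
By Lemma~\ref{lem:rho} there is a short exact sequence of complexes
\[
0\to\ker\rho\to C^\bullet(G,\M(\B))\xrightarrow{\ \rho\ }C^\bullet_{par}(G,\A)\to0.
\]
Its long exact cohomology sequence, together with Propositions~\ref{prop:resolution} and~\ref{prop:kernel}, gives~\eqref{it:iso}. Item~\eqref{it:unique} is the injectivity of this isomorphism. For~\eqref{it:exists}, take any cochain $v$ with $\rho v=w$. Then $\dl v$ is a cocycle of $\ker\rho$, so $\dl v=\dl k$ for some $k\in\ker\rho$ by Proposition~\ref{prop:kernel}, and $v-k$ is a globalization of $w$.
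\end{proof}

The same lemmas compute both groups in terms of the stabilizers of the blocks (compare \cite[Theorem~A]{ADK}).

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, for all $n\ge 0$,
\[
H^n_{par}(G,\A)\cong\prod_{p\in Y}H^n(H_p,p\A).
\]
\end{cor}

\begin{proof}
For $p\in Y$ we have $p\B=p\A$, and $F(G)$ is a free resolution of $\Z$ over $\Z H_p$. Now apply Lemma~\ref{lem:adjunction} with $L=F_n(G)$, $n\ge0$, and Theorem~\ref{thm:main}\eqref{it:iso}.
\end{proof}

\end{document}
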